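\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\mathrm{osc}\,}
\newcommand{\sinc}{\mathrm{sinc}}

\begin{document}

\title{Exact range of the corrections to quantum mechanical predictions\\ in a hidden variable model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smallest and the largest corrections to quantum mechanics allowed by Budiyono's hidden variable model, in which the Planck constant is replaced by a random variable of relative width $\sigma$. The smallest is zero at every $\sigma$: each experiment has a calibrated version that obeys the unmodified Born's rule, and the model violates Bell inequalities up to the quantum bound. The largest, over all adaptive experiments whose energy spread integrates to $\hbar\tau$, is $\Phi(\sigma\tau)+O(\sigma^2\tau)$. The function $\Phi(s)$ equals $(1-e^{-s^2/2})/2$ precisely up to a threshold between $s=2$ and $s=3$, and $1-\Phi(s)\sim\sqrt{2\pi}/s$ at large $s$. The reliability of quantum mechanics is thus controlled by $\sigma\tau$ and not by the quantum number.
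\end{abstract}

\maketitle

\section{Introduction}

A proposal for a theory underlying quantum mechanics becomes testable when it says how large its deviations from the quantum predictions can be, and where to look for them. Nonlinear wave equations \cite{Weinberg} and violations of Born's rule \cite{Valentini} have been examined in this spirit. One can approach the question in two ways. The first is to calculate the deviation in selected experiments. The second is to optimize over all the experiments that the theory admits. Only the second can certify that quantum mechanics is reliable in a given regime, or that a proposed test is the best available.

Budiyono has developed a model of quantization in which a hidden random variable $\lambda$ takes the place of $\hbar$ \cite{AB1}. In Refs.~\cite{AB2,AB3} he gave $|\lambda|$ a distribution of relative width $\sigma$, and found that an impulsive measurement of angular momentum returns $|\lambda|l/\hbar$ instead of the eigenvalue $l$. He argued that spectral lines are inherently broadened, and that quantum mechanics holds only at low quantum number. Whether Bell's inequality is violated for $\sigma\neq0$ was left open; the later discussion in Ref.~\cite{AB4} rests on the unmodified Born's rule. A time-dependent $|\lambda|$ was subsequently found to cause decoherence in the energy basis \cite{AB5}. Mangano, Lizzi and Porzio calculated the effect of a white-noise Planck constant on a free particle and an oscillator \cite{MLP}.

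All these calculations are of the first kind. Optimal tests are known in quantum metrology for two fixed Hamiltonians \cite{CPR}, and there are recent exact results for Markovian noise \cite{Salzmann}. Gaussian noise has been treated within restricted families of one-qubit protocols \cite{Titum,Rossi}. We know of no exact optimum over all protocols for a Gaussian coupling that is fixed during a run, which is the situation met here.

In the present paper we take the second approach. We first show that the corrections can be removed from any experiment, however $\lambda$ is distributed and however it varies in time. We then assign to an experiment a dimensionless exposure $\tau$, the time integral of the spread of its kinetic and potential energies in units of $\hbar$. For the log-normal model of Ref.~\cite{AB2}, the largest correction $D$ to the probability of any event, in any experiment of exposure $\tau$, will be shown to satisfy
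\begin{equation}
|D-\Phi(\sigma\tau)|\le\eta\doteq\tau\,(e^{\sigma^2/2}-1).
\label{main}
\end{equation}
The function $\Phi$ is given by a variational formula, from which we obtain
\begin{eqnarray}
&&\Phi(s)=\tfrac12\big(1-e^{-s^2/2}\big)\quad\mbox{if and only if}\quad s\le s_*,
\label{small}\\
&&\Phi(s)=1-\frac{\sqrt{2\pi}}{s}+O\Big(\frac{\sqrt{\ln s}}{s^2}\Big)\quad\mbox{as}\quad s\to\infty.
\label{large}
\end{eqnarray}
Here $s_*$ is the unique positive zero of $\int_0^1e^{-s^2\xi^2/2}\cos(2\pi\xi)\,d\xi$, and $2<s_*<3$. We shall also bound the corrections due to a time-dependent $\lambda$, and settle the question about Bell inequalities.

\section{Hidden variable model for quantization: general experiment}
\label{model}

Let us consider a classical Hamiltonian which is at most quadratic in the momenta,
\begin{equation}
\underline H=g^{ij}(q;t)\,p_ip_j+a^i(q;t)\,p_i+V(q;t).
\label{H}
\end{equation}
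The rule of Refs.~\cite{AB1,AB2} replaces the classical density by $\Omega=R^2$. It replaces the derivatives of Hamilton's principal function by $\partial_iS+\lambda\partial_i\Omega/2\Omega$ and $\partial_tS+\lambda\partial_t\Omega/2\Omega+\lambda\partial_if^i/2$, where $f^i=2g^{ij}\partial_jS+a^i$. The continuity and Hamilton-Jacobi equations become
\begin{eqnarray}
&&\partial_t\Omega+\partial_i(\Omega f^i)+\lambda\,\partial_i(g^{ij}\partial_j\Omega)=0,\nonumber\\
&&\partial_tS+\underline H(q,\partial_qS;t)-\lambda^2\,\partial_i(g^{ij}\partial_jR)/R=0.
\end{eqnarray}
The model then averages over the sign of $\lambda$, which removes the last term of the first line. With $\Psi=Re^{iS/|\lambda|}$ and $\kappa\doteq|\lambda|/\hbar$, the result is the generalized Schr\"odinger equation
\begin{equation}
i\partial_t\Psi=\big(\kappa K+A+\kappa^{-1}W\big)\Psi,
\label{GSE}
\end{equation}
where
\begin{equation}
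K=-\hbar\,\partial_ig^{ij}\partial_j,\qquad A=-i\big(a^i\partial_i+\tfrac12(\partial_ia^i)\big),\qquad W=V/\hbar.
\label{KAW}
\end{equation}

We take Eq.~(\ref{GSE}) as the definition of the model, and consider Hamiltonians for which it has a unitary propagator. As in Ref.~\cite{AB2}, the initial wave function and the classical Hamiltonian are independent of $\lambda$. The density of the final configuration is $\E|\Psi|^2$, where $\E$ is the average over the hidden variable. We allow $\kappa(t)>0$ to depend on time, with $\kappa$ and $\kappa^{-1}$ locally integrable and $\Psi$ continuous in $t$. The evolution is then a randomly parameterized unitary, as in Ref.~\cite{AB5}. Quantum mechanics is the case $\kappa\equiv1$. We write $P$ and $P_Q$ for the probability of an event in the model and in quantum mechanics.

As an example, take the von Neumann interaction $\underline H=gL_zp_2$. Let the system start in $\sum_lc_l\phi_l$, with $\hat L_z\phi_l=l\phi_l$, and the pointer in $\varphi_0(q_2)$. Only $K=-ig\hat L_z\partial_{q_2}$ is present. Since the $\phi_l$ are orthogonal, the density of the pointer is exactly
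\begin{equation}
\sum_l|c_l|^2\;\E\,\Big|\varphi_0\Big(q_2-gl\int_0^t\kappa\,dt'\Big)\Big|^2 .
\label{pointer}
\end{equation}
For constant $\kappa$ and a narrow pointer this is the modified Born's rule of Ref.~\cite{AB2}.

We shall also need a $d$-level system. Take $d$ particles in a plane, with complex coordinates $z_j=x_j+iy_j$ and angular momenta $L_j$. The functions
\begin{equation}
e_j\propto z_j\,e^{-|z_1|^2-\dots-|z_d|^2},\qquad j=1,\dots,d,
\label{qudit}
\end{equation}
are orthogonal, and on their span $\hat L_j=\hbar\Pi_j$, with $\Pi_j$ the projector on $e_j$. A unitary map of $(z_1,\dots,z_d)$ is a rotation of configuration space, so it is generated by a Hamiltonian linear in the momenta. Such a Hamiltonian has $K=W=0$. Hence every unitary on the span of the $e_j$ can be applied in a way that is independent of $\lambda$. In contrast, $\underline H=cL_1^2$ acts on this span with the generator $\kappa c\hbar\Pi_1$.

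\section{Range of the corrections to quantum mechanical predictions}

\subsection{Exact Born's rule in a calibrated apparatus}
\label{calibrated}

Let us start from an arbitrary experiment, with Hamiltonian (\ref{H}) acting for $0\le t\le T$ on an initial state $\psi$. Set the Hamiltonian to zero at other times, and let $U(t,0)$ be its quantum mechanical propagator. We add two particles: a planar rotor with angular momentum $J$, and a clock with coordinate $u$ and momentum $p_u$. We then replace the Hamiltonian by
\begin{equation}
\underline{\tilde H}=\nu\Big[\frac{J}{\hbar}\,p_u+g^{ij}(q;u)\,p_ip_j+\frac{J}{\hbar}\,a^i(q;u)\,p_i+\frac{J^2}{\hbar^2}\,V(q;u)\Big].
\label{lift}
\end{equation}
Here $\nu>0$ sets the speed of the clock, and $\hbar$ is merely a fixed coupling constant. This is the lift of Eisenhart \cite{Eisenhart}, with the added direction made periodic. The use of a coordinate as the time is familiar from Refs.~\cite{Howland,PW}.

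Every term of Eq.~(\ref{lift}) is quadratic in the momenta. Equation (\ref{KAW}) therefore gives $\tilde A=\tilde W=0$ and
\begin{equation}
\tilde K=\nu\big[-i\hat n\,\partial_u+K(u)+\hat nA(u)+\hat n^2W(u)\big],\qquad \hat n\doteq\hat J/\hbar .
\end{equation}
Prepare the rotor in a state $\chi$ with $\hat n\chi=\chi$, and the clock in a smooth packet $\varphi_c$ supported in $[-u_0,0]$. Then $i\partial_t\Psi=\kappa\tilde K\Psi$ is solved by
\begin{equation}
\Psi(t)=\chi\;\varphi_c\big(u-u_\lambda(t)\big)\,U(u,0)\psi,\qquad u_\lambda(t)\doteq\nu\int_0^t\kappa\,dt'.
\label{exact}
\end{equation}
Indeed, $(-i\partial_u+K+A+W)U(u,0)\psi=0$, so both sides of the equation equal $-i\nu\kappa\,\chi\,\varphi_c'\,U(u,0)\psi$. The initial condition holds because $U(u,0)=1$ for $u\le0$. The calculation is for $\psi$ in the domain of the generator, and extends to all $\psi$ by continuity \cite{Howland}.

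The hidden variable enters Eq.~(\ref{exact}) only through the position of the clock packet. Conditioned on the reading $u$, the system is in the exact quantum state at time $u$. Once $u_\lambda(t)\ge T+u_0$, the packet lies in $u\ge T$, and the system factors out in the state $U(T,0)\psi$. We conclude that {\it every event of every experiment obeys, in the calibrated apparatus,}
\begin{equation}
|P-P_Q|\le\epsilon\doteq\mathrm{Prob}\Big(\nu\int_0^t\kappa\,dt'<T+u_0\Big).
\label{eps}
\end{equation}

For any process $\kappa(t)$, we have $\epsilon\to0$ as $\nu\to\infty$. If $\kappa$ is bounded away from zero, then $\epsilon=0$ at finite $\nu$. In the log-normal model, where $\kappa$ is constant and $\ln\kappa$ is a centered Gaussian of variance $\sigma^2$, the choice $\nu t=2(T+u_0)$ already gives $\epsilon\le\exp[-(\ln2)^2/2\sigma^2]$.

The bound is independent of the state, and hence of the quantum number. Applied to the von Neumann interaction, it gives a measurement of angular momentum without broadening. The reason is that the rotor carries one quantum of action, whatever its size, and the apparatus uses it as its unit. This agrees with the general observation that only dimensionless ratios can be seen to vary \cite{Duff}.

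\subsection{Largest correction for a general distribution of the hidden variable}
\label{general}

Let us call a stage of an experiment {\it protected} if it acts as a unitary independent of $\lambda$, and {\it exposed} otherwise. Hamiltonians linear in the momenta give protected stages. So does a calibrated apparatus, up to the arbitrarily small error (\ref{eps}).

An experiment consists of an initial state, finitely many stages, and a final $\lambda$-independent measurement, in which an event is represented by an operator $0\le M\le1$. Ancillas, intermediate measurements and feedback are included by keeping the records as part of the system. Suppose that the state remains in a closed subspace, invariant under all stages, on which the $K(t)$ and $W(t)$ of the exposed stages are bounded and piecewise continuous. We define the exposure as
\begin{equation}
\tau\doteq\int_{\rm exposed}\big(\osc K(t)+\osc W(t)\big)\,dt,
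\label{tau}
\end{equation}
where $\osc$ is the diameter of the spectrum on that subspace. Let $D$ be the supremum of $|P-P_Q|$ over all events and all experiments of exposure at most $\tau$.

In the interaction picture with respect to the evolution at $\kappa\equiv1$, Eq.~(\ref{GSE}) reads
\begin{equation}
i\partial_t\Psi=\big[(\kappa-1)K(t)+(\kappa^{-1}-1)W(t)\big]\Psi.
\label{IP}
\end{equation}
We keep the same letters for the transformed operators, whose spectra are unchanged.

We shall use the following estimate, of Mandelstam-Tamm type \cite{Pfeifer}. Let $\Psi$ and $\Psi'$ start from the same state, with generators that differ by $B(t)$. Subtracting from $B(t)$ its mean in $\Psi(t)$ changes only the phase of $\Psi'$. Duhamel's formula then bounds $\|\Psi'-\Psi\|$ by $\int\Delta B\,dt$, where $\Delta B$ is the standard deviation in $\Psi(t)$. The trace distance of two pure states is at most the distance of the vectors, so
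\begin{equation}
\big|\langle M\rangle_{\Psi'}-\langle M\rangle_{\Psi}\big|\le\int\Delta B\,dt\le\frac12\int\osc B\,dt.
\label{stab}
\end{equation}
The first inequality does not need $B$ to be bounded. It gives $|P-P_Q|\le\int(\E|\kappa-1|\,\Delta K+\E|\kappa^{-1}-1|\,\Delta W)\,dt$, with the deviations taken in the quantum mechanical state, whenever Duhamel's formula applies. For finite exposure we can find the exact optimum.

Let $\mathcal B_\tau$ be the set of entire functions $f$, real on the real axis, with $|f(z)|\le e^{\tau|\mathrm{Im}\,z|}$. By the Phragm\'en-Lindel\"of theorem, these are the real entire functions of exponential type at most $\tau$ which are bounded by one on the real axis \cite{Boas}. Consider an evolution
\begin{equation}
i\partial_t\Psi=x\,\Lambda(t)\Psi,\qquad\int\osc\Lambda\,dt\le\tau,
\label{linear}
\end{equation}
with a constant $x$, and let $p(x)$ be the final probability of an event. We shall show that $2p-1\in\mathcal B_\tau$, and that every element of $\mathcal B_\tau$ is a pointwise limit of such functions. The argument adapts the polynomial method \cite{Beals} and quantum signal processing \cite{Low,Motlagh}.

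First, shift $\Lambda(t)$ by a multiple of the identity so that $\|\Lambda\|=\frac12\osc\Lambda$. The Dyson series makes the solution $\Psi_z$ an entire function of $z=x+iy$. From $\partial_t\|\Psi_z\|^2\le|y|\,\osc\Lambda\,\|\Psi_z\|^2$ we get $\|\Psi_z\|\le e^{\tau|y|/2}$. Since $\|2M-1\|\le1$, the function $f(z)=\langle\Psi_{\bar z}|(2M-1)|\Psi_z\rangle$ belongs to $\mathcal B_\tau$, and it equals $2p-1$ on the real axis.

Conversely, let $f\in\mathcal B_\tau$. After an arbitrarily small dilation we may assume that its type is $\tau'<\tau$. With $\sinc\,y=\sin y/y$, form the Levitan sum
\begin{equation}
f_\delta(x)=\sum_{n\in\mathbb Z}f(x+2\pi n/\delta)\,\sinc^2(\delta x/2+\pi n).
\label{levitan}
\end{equation}
The weights add up to one. Hence $|f_\delta|\le1$, and $f_\delta\to f$ pointwise as $\delta\to0$. The sum is the periodization of an integrable function of type at most $\tau'+\delta$. By the Paley-Wiener theorem it is a trigonometric polynomial in $\delta x$ of some degree $N$, with $N\delta\le\tau$ for small $\delta$.

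Put $\zeta=e^{-i\delta x}$. By the Fej\'er-Riesz theorem, the nonnegative functions $(1\pm f_\delta)/2$ are the squared moduli of two polynomials in $\zeta$ of degree at most $N$. These polynomials are the components of a vector $v(\zeta)=\sum_{k=0}^Nv_k\zeta^k\in\mathbb C^2$, which has norm one on $|\zeta|=1$. If $N\ge1$, the coefficient of $\zeta^N$ in $\|v\|^2$ gives $\langle v_0|v_N\rangle=0$. There is thus a rank-one projector $\Pi$ with $\Pi v_0=0$ and $\Pi v_N=v_N$. Then $(\zeta^{-1}\Pi+1-\Pi)v(\zeta)$ is a polynomial of degree at most $N-1$, again of norm one. Iterating, we find
\begin{equation}
v(\zeta)=e^{-i\delta x\Pi^{(N)}}\cdots e^{-i\delta x\Pi^{(1)}}v^{(0)}
\label{qsp}
\end{equation}
with a constant unit vector $v^{(0)}$. This is an evolution of the form (\ref{linear}), and the probability of the first basis state is $(1+f_\delta)/2$.

For $x=\kappa-1$, Eq.~(\ref{qsp}) is an experiment within the model. Use the system (\ref{qudit}) with $d=2$. Each factor is a pulse of $cL_1^2$, of exposure $\delta$, between two protected unitaries. The readout is a calibrated von Neumann measurement of $L_1$.

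Let now $\kappa$ be constant during a run, and let $D_0$ be the supremum $D$ restricted to experiments with $W=0$. For these, Eq.~(\ref{IP}) has the form (\ref{linear}). Dominated convergence gives, {\it for every distribution of $\lambda$, the exact result}
\begin{equation}
D_0=\frac12\sup_{f\in\mathcal B_\tau}\big|\E f(X)-f(0)\big|,\qquad X=\kappa-1.
\label{var}
\end{equation}

Let us evaluate the right hand side when $X$ is any symmetric random variable of finite variance. We use an interpolation formula, as in the proofs of Bernstein's inequality by M.~Riesz and Boas \cite{Boas}. Put $h(\xi)=1-\E\cos(\xi X)$, and expand it on $[-\tau,\tau]$:
\begin{equation}
h(\xi)=\sum_{n\in\mathbb Z}(-1)^nb_n\,e^{i\pi n\xi/\tau},\qquad
b_n=\frac{(-1)^n}{\tau}\int_0^\tau h(\xi)\cos\frac{\pi n\xi}{\tau}\,d\xi.
\label{bn}
\end{equation}
Clearly $b_0\ge0$ and $b_{-n}=b_n$. Two integrations by parts, with $h'(0)=0$, give
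\begin{equation}
b_n=\frac{\tau}{\pi^2n^2}\int_0^\tau h''(\xi)\Big[1-(-1)^n\cos\frac{\pi n\xi}{\tau}\Big]d\xi,\qquad n\ne0.
\label{convex}
\end{equation}
The series thus converges absolutely, and $\sum_nb_n=h(\tau)$. Equation (\ref{bn}) is the case $f(x)=e^{i\xi x}$ of
\begin{equation}
f(0)-\E f(X)=\sum_n(-1)^nb_n\,f(\pi n/\tau).
\label{interp}
\end{equation}
By linearity and the approximation (\ref{levitan}), this identity holds on all of $\mathcal B_\tau$.

If all $b_n\ge0$, the modulus of the right hand side is at most $h(\tau)$, and $f=\cos\tau x$ attains this value. Suppose instead that some $b_n<0$. Take $f=(-1)^n(\cos y-\gamma\,\sinc\,y)$, with $y=\tau x-\pi n$ and small $\gamma>0$. Then $|f|\le1$ for $|y|\le\pi/2$, and $|f|\le\sqrt{1+\gamma^2/y^2}$ elsewhere, so that $\sup|f|\le1+O(\gamma^2)$. Equation (\ref{interp}) gives $h(\tau)+\gamma|b_n|$, which still exceeds $h(\tau)$ after $f$ is normalized. Therefore
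\begin{equation}
\frac12\sup_{f\in\mathcal B_\tau}\big|\E f(X)-f(0)\big|=\frac{h(\tau)}{2}
\quad\mbox{if and only if all } b_n\ge0.
\label{criterion}
\end{equation}
By Eq.~(\ref{convex}), convexity of $h$ on $[0,\tau]$ is sufficient. The function $\cos\tau x$ describes a Ramsey experiment: prepare $(e_1+e_2)/\sqrt2$, apply one pulse of $cL_1^2$, and test for the state that quantum mechanics predicts.

\subsection{Log-normal model}
\label{lognormal}

Let us now take $\kappa=e^\theta$ with $\theta=\sigma Z$, where $Z$ is a standard normal variable, and allow arbitrary potentials. The generator in Eq.~(\ref{IP}) is
\begin{equation}
\theta\,(K-W)+(e^\theta-1-\theta)K+(e^{-\theta}-1+\theta)W.
\label{split}
\end{equation}
The last two coefficients are nonnegative and add up to $2(\cosh\theta-1)$. By Eq.~(\ref{stab}), dropping these two terms changes any averaged probability by at most $\tau\,\E(\cosh\theta-1)=\eta$.

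What remains is of the form (\ref{linear}), with $x=\theta$ and $\Lambda=K-W$. Conversely, the experiments (\ref{qsp}) approximate every $f\in\mathcal B_\tau$ as a function of $\theta$ once the same terms are dropped. Rescaling $x$, we obtain both directions of Eq.~(\ref{main}), with
\begin{equation}
\Phi(s)\doteq\frac12\sup_{f\in\mathcal B_1}\big|\E f(sZ)-f(0)\big|.
\label{Phi}
\end{equation}
In particular, $D\to\Phi(s)$ as $\sigma\to0$ at fixed $s=\sigma\tau$.

To derive Eq.~(\ref{small}), we apply the criterion (\ref{criterion}) with $\tau=1$ and $h=1-e^{-s^2\xi^2/2}$. For $s\le1$ this function is convex on $[0,1]$, so all $b_n\ge0$. Let then $s\ge1$, $n\ge1$ and $\omega=\pi n$. Writing $\int_0^1=\int_0^\infty-\int_1^\infty$ in Eq.~(\ref{bn}), we get $b_n=\beta_n-(-1)^n\alpha_n$, where
\begin{equation}
\alpha_n=\frac{\sqrt{\pi/2}}{s}\,e^{-\omega^2/2s^2},\qquad
\beta_n=\int_0^\infty r(y)\cos\omega y\,dy,\qquad r(y)=e^{-s^2(1+y)^2/2}.
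\end{equation}
We have $r''=s^2(w^2-1)e^{-w^2/2}\ge0$ with $w=s(1+y)$. Integration by parts gives
\begin{equation}
\omega^2\beta_n=\int_0^\infty r''\,(1-\cos\omega y)\,dy\ \ge\ s^2e^{-s^2/2}-\frac1\omega\int_0^\infty|r'''|\,dy .
\label{beta}
\end{equation}
The equality shows that $\beta_n>0$, and hence that $b_n>0$ for odd $n$.

The function $(w^2-1)e^{-w^2/2}$ increases to $2e^{-3/2}$ at $w=\sqrt3$ and then decreases to zero. The inequality in Eq.~(\ref{beta}) therefore yields, for $\omega\ge2\pi$,
\begin{equation}
\frac{\omega^2\beta_n}{s^2}\ge
\begin{cases}
e^{-3/2}\,(1-4/\omega), & 1\le s\le\sqrt3,\\
e^{-s^2/2}\,\big(1-(s^2-1)/\omega\big), & s\ge\sqrt3.
\end{cases}
\label{cases}
\end{equation}
For $n\ge4$ and $1\le s\le3$, both expressions are at least $e^{-9/2}(1-2/\pi)>0.004$. In the same range $\omega/s\ge4\pi/3$, so that
\begin{equation}
\frac{\omega^2\alpha_n}{s^2}\le\sqrt{\frac\pi2}\,\Big(\frac{4\pi}{3}\Big)^2e^{-8\pi^2/9}<0.0035 .
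\end{equation}
Thus, for $s\le3$, every coefficient other than $b_{\pm2}$ is nonnegative.

It remains to examine $b_2=-\int_0^1e^{-s^2\xi^2/2}\cos(2\pi\xi)\,d\xi$. As a function of $s^2$, this is the Laplace transform of a function with two changes of sign. By Laguerre's rule of signs \cite{PS} it has at most two real zeros, and one of them is at $s^2=0$. At $s=2$, Eq.~(\ref{cases}) gives
\begin{equation}
\beta_2\ge\frac{e^{-2}}{\pi^2}\Big(1-\frac{3}{2\pi}\Big)>0.007,\qquad
\alpha_2=\frac12\sqrt{\frac\pi2}\,e^{-\pi^2/2}<0.005.
\end{equation}
At $s=3$, we have instead $\beta_2\le\int_0^\infty r\,dy\le e^{-9/2}/9<0.002$ and $\alpha_2>0.04$. Hence $b_2$ has exactly one positive zero $s_*$, which lies in $(2,3)$. It is positive before this zero and negative after it. This proves Eq.~(\ref{small}).

In the scaling limit, then, no use of entanglement or feedback improves on the Ramsey experiment for $s\le s_*$. For $s>s_*$ some sequence (\ref{qsp}) does strictly better. Since $\Phi\le1$ and $s_*>2$, we also have $\Phi(s)\le s^2/4$ for all $s$.

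Let us turn to Eq.~(\ref{large}). With $p=(1+f)/2$, Eq.~(\ref{Phi}) reads
\begin{equation}
1-\Phi(s)=\inf_p\Big[1-p(0)+\int p(x)\,\mathcal N(x)\,dx\Big],
\label{inf}
\end{equation}
where $\mathcal N$ is the centered Gaussian density of width $s$. The choice $p=\sinc^2(x/2)$ has integral $2\pi$, and gives $1-\Phi\le2\pi\mathcal N(0)=\sqrt{2\pi}/s$.

For the opposite bound, let $F=p\,\mathcal N$ and $\hat F(\xi)=\int Fe^{-i\xi x}dx$. We have $|F(x+iy)|\le e^{|y|+y^2/2s^2}\mathcal N(x)$. Shifting the contour by $s^2(|\xi|-1)$ gives $|\hat F(\xi)|\le e^{-s^2(|\xi|-1)^2/2}$ for $|\xi|\ge1$. Now apply Poisson summation with spacing $2\pi/(1+\gamma)$, where $\gamma=2\sqrt{\ln s}/s$. Since $F\ge0$, we may keep only the sample at the origin, and find
\begin{equation}
\hat F(0)\ge\frac{2\pi}{1+\gamma}F(0)-\sum_{k\ne0}\big|\hat F\big(k(1+\gamma)\big)\big|
\ge\frac{\sqrt{2\pi}}{s(1+\gamma)}\,p(0)-2\sum_{k\ge1}s^{-2k^2}.
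\end{equation}
For large $s$ the coefficient of $p(0)$ is less than one. The bracket in Eq.~(\ref{inf}) is then at least $\sqrt{2\pi}/[s(1+\gamma)]-O(s^{-2})$, which proves Eq.~(\ref{large}).

These results also fix the reach of a repeated test. Let $\lambda$ be drawn afresh in each of $n$ runs, with each experiment chosen in the light of the earlier outcomes. Coupling the runs one at a time shows that the two theories differ by at most $1-(1-D)^n$ on any event. On the other hand, the Ramsey experiment has an outcome which quantum mechanics forbids, and which occurs in each run with probability at least $\frac12(1-e^{-s^2/2})-\eta$. For $\tau\gg1$, the smallest detectable $\sigma$ is therefore of order $1/(\tau\sqrt n)$.

\subsection{Time-dependent hidden variable}

Let $\theta(t)=\ln\kappa(t)$ be a centered Gaussian process with continuous covariance $C(t,t')$ and $C(t,t)=\sigma^2$. Let $D$ now be the supremum over the experiments with $\osc K(t)+\osc W(t)\le\ell(t)$, for a given piecewise continuous $\ell$ of compact support. Put
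\begin{equation}
\tau=\int\ell\,dt,\qquad \mathcal V=\iint|C(t,t')|\,\ell(t)\,\ell(t')\,dt\,dt'.
\end{equation}
As before, keeping only the first term of Eq.~(\ref{split}) costs at most $\eta$.

Divide the time into short intervals $I_j$, and replace $\theta(t)$ by its value $\theta_j$ at one point of each. By Eq.~(\ref{stab}) and the continuity of $C$, the error vanishes with the mesh. The argument following Eq.~(\ref{linear}) shows that $f=2p-1$ is entire in all the $\theta_j$, and is bounded by $\exp(\sum_j\tau_j|\mathrm{Im}\,\theta_j|)$ with $\tau_j=\int_{I_j}\ell\,dt$.

Bernstein's inequality states that $\sup|\phi'|\le\tau\sup|\phi|$ on the real axis, for $\phi$ of exponential type $\tau$ \cite{Boas}. Applying it twice gives $|\partial_j\partial_kf|\le\tau_j\tau_k$. Gaussian integration by parts then yields
\begin{equation}
\big|\E f(\theta)-f(0)\big|=\frac12\Big|\int_0^1dy\sum_{j,k}C_{jk}\,\E\,(\partial_j\partial_kf)(\sqrt y\,\theta)\Big|
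\le\frac12\sum_{j,k}|C_{jk}|\,\tau_j\tau_k.
\end{equation}
The last sum tends to $\mathcal V$. In the other direction, the Ramsey experiment with $K(t)=\ell(t)\Pi_1$ has $p=\cos^2(\frac12\int\theta\ell\,dt)$ after linearization. If $C\ge0$, its average is $(1+e^{-\mathcal V/2})/2$. Hence
\begin{equation}
\tfrac12\big(1-e^{-\mathcal V/2}\big)-\eta\ \le\ D\ \le\ \tfrac14\mathcal V+\eta ,
\label{timedep}
\end{equation}
where the upper bound holds for every covariance and the lower bound for $C\ge0$.

The two sides agree to leading order when $\eta\ll\mathcal V\ll1$. For $C=\sigma^2e^{-|t-t'|/t_c}$ and constant $\ell$ over a time $T\gg t_c$, we have $\mathcal V\approx2\sigma^2\tau^2t_c/T$. A short correlation time thus suppresses the term $\sigma^2\tau^2/4$ in every experiment at once.

\subsection{Von Neumann and Stern-Gerlach measurements}

Let us return to the two experiments of Ref.~\cite{AB2}. In the uncalibrated von Neumann measurement, let $|l|\le j\hbar$, and let the pointer contain wave numbers $|k|\le k_0$. Both restrictions are conserved. If $d_0=g\hbar t$ is the distance between neighboring pointer readings, the exposure is at most $2jk_0d_0$. For the log-normal model, Eq.~(\ref{main}) and $\Phi(s)\le s^2/4$ give
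\begin{equation}
|P-P_Q|\le(\sigma jk_0d_0)^2+2jk_0d_0\,(e^{\sigma^2/2}-1)
\end{equation}
for every state and event. For this apparatus, the criterion of low quantum number is thus made rigorous.

In general, low quantum number is neither necessary nor sufficient. It is not necessary by Eq.~(\ref{eps}). It is not sufficient because the system in Eq.~(\ref{qsp}) has only $L_j=0$ or $\hbar$. Nevertheless, taking $f=2\,\sinc^2(\tau x/2)-1$ in Eq.~(\ref{var}) gives $D_0\to1$ as $\tau\to\infty$ whenever $\mathrm{Prob}(\kappa=1)=0$.

In the Stern-Gerlach experiment the interaction $\mu z_2L_z$ is linear in the momenta, so the magnet is a protected stage. The subsequent free flight of the atom, in all three directions, is $e^{iy\nabla^2}$ with $y=(\hbar/2m_a)\int\kappa\,dt$. Dollard's theorem \cite{Dollard} states that, for every cone $\mathcal C$ with vertex at the origin,
\begin{equation}
\lim_{y\to\infty}\int_{\mathcal C}\big|e^{iy\nabla^2}\varphi\big|^2d^3q=\int_{\mathcal C}|\hat\varphi(k)|^2\,d^3k ,
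\end{equation}
with $\hat\varphi$ the unitary Fourier transform. We apply it to each component $l$. It follows that the far-field distribution of the deflection angle is the quantum one, for every history with $\int^\infty\kappa\,dt=\infty$. The broadening found in Ref.~\cite{AB2} concerns the transverse displacement at a fixed time. With the $\lambda$-independent initial state assumed there, the angular pattern places no bound on $\sigma$.

\subsection{Bell inequalities}

Let $\mathcal Q$ be the closure of the set of correlations $P(a,b|x,y)$ obtained from local measurements on finite-dimensional quantum systems. It is convex, and it contains the correlations of infinite-dimensional tensor products \cite{SW}. Assume that the history of $\lambda$ is independent of the settings $x,y$, and that the two parties do not interact. For each history, Eq.~(\ref{GSE}) is a product of local unitaries. The correlation therefore lies in $\mathcal Q$, and so does its average.

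Conversely, a finite-dimensional strategy can be taken to use a pure state and projective measurements. Give each party a system (\ref{qudit}), and use this state as the initial wave function. For each setting, a protected unitary maps the measurement basis to the $e_j$. The party then couples $\sum_jm_jL_j$ to a pointer, where the integer $m_j$ labels the outcome belonging to $e_j$. The pointer packet is chosen narrower than the spacing of the readings, and the coupling is calibrated with a local rotor and clock. Whenever both clocks have finished, the quantum correlation is reproduced exactly.

Hence, {\it for every distribution and time dependence of $\lambda$, the closure of the set of Bell correlations of the model is $\mathcal Q$.} In particular, let $\epsilon$ be the probability that some clock has not finished. Each history obeys Tsirelson's bound, so the CHSH expression reaches at least $2\sqrt2\,(1-2\epsilon)$. Since $\epsilon$ can be made arbitrarily small, Bell's inequality is violated at every $\sigma$. This answers the question raised in Ref.~\cite{AB2}.

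\section{Conclusion and discussion}

We have determined both ends of the range of corrections in the hidden variable model of Refs.~\cite{AB1,AB2}. The lower end is zero. A rotor and a clock restore the quantum predictions in any experiment, so the broadening of spectral lines is a property of the apparatus, and the strength of Bell violations does not constrain $\sigma$.

The upper end is set by the exposure. Without potentials it is given exactly by Eq.~(\ref{var}), for any distribution of a hidden variable that is constant during a run. In the log-normal model with arbitrary potentials it is $\Phi(\sigma\tau)$, to within $\eta$. For small $\sigma$, quantum mechanics is reliable in all experiments of exposure $\tau$ if and only if $\sigma\tau\ll1$. In that regime, and for $\tau\gg1$, the best test is a Ramsey experiment on two levels. Equations (\ref{small}), (\ref{large}) and (\ref{var}) apply equally to the detection of any quasi-static random coupling.

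Our results concern Eq.~(\ref{GSE}) with a $\lambda$-independent initial wave function. The Hamiltonian (\ref{lift}) is an idealization of the same kind as the von Neumann interaction, and is likewise unbounded below. For $s>s_*$ we have the variational formula and the asymptotics of $\Phi$, but no closed form. For a time-dependent hidden variable, Eq.~(\ref{timedep}) is sharp only to leading order and for nonnegative covariance. We have not treated a biased sign of $\lambda$ or a dependence of $\lambda$ on position, both suggested in Ref.~\cite{AB2}. It would be interesting to know whether either produces a correction that no calibration can remove.

\end{document}
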